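\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\forces}{\Vdash}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title{The consistency strength of virtually Ramsey cardinals}
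\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gitman and Welch separated the virtually Ramsey cardinals from the Ramsey cardinals by forcing over a model with a strongly Ramsey cardinal. We obtain the separation from the optimal hypothesis: every greatly Erd\H{o}s cardinal is virtually Ramsey, and not weakly compact, in some forcing extension. Hence virtually Ramsey cardinals are equiconsistent with greatly Erd\H{o}s cardinals.

We deduce that virtually Ramsey cardinals are strictly weaker in consistency strength than Ramsey cardinals, and that they need not be virtually Ramsey in the core model $K$. This answers two questions of Gitman and Welch. It also shows that a greatly Erd\H{o}s cardinal suffices for the consistency of the Intermediate Chang's Conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Many large cardinals below a measurable can be described by the existence of indiscernibles. A cardinal $\kappa$ is Ramsey exactly when every structure $\la L_\kappa[A],\in,A\ra$ with $A\subseteq\kappa$ has a \emph{good} set of indiscernibles that is unbounded in $\kappa$ \cite{DJK}. The limit points of such a set form a club, and each of them is again the supremum of a good set of indiscernibles. Sharpe and Welch \cite{SW} made this consequence into a definition: $\kappa$ is \emph{virtually Ramsey} if, for every $A$, the set of suprema of good sets of indiscernibles contains a club. They used these cardinals to obtain the consistency of the Intermediate Chang's Conjecture. In the same paper they introduced the \emph{greatly Erd\H{o}s} cardinals, for which the club filter is replaced by any normal filter that is closed under taking suprema of good sets. They showed that virtually Ramsey cardinals are greatly Erd\H{o}s.

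Gitman and Welch studied this part of the large cardinal hierarchy in \cite{GW}. Their theorem on the downward absoluteness of $\alpha$-iterable cardinals to $L$ is sharp, and the position of those cardinals has since been refined in \cite{GS} and \cite{NW}. For virtually Ramsey cardinals they proved that a strongly Ramsey cardinal can be forced to be virtually Ramsey but not weakly compact, and so not Ramsey. They asked whether a Ramsey cardinal is enough for this, whether virtually Ramsey cardinals are strictly weaker than Ramsey cardinals, and whether they are downward absolute to $K$. The indestructibility results of Gitman and Johnstone \cite{GJ} (see also \cite{CG}) allow the same argument to start from a Ramsey cardinal, which settles the first question. That method cannot go lower, since it works by making $\kappa$ Ramsey again in a further extension. To our knowledge, the other two questions have remained open.

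In Section \ref{sec:force}, we show that every greatly Erd\H{o}s cardinal is virtually Ramsey in a forcing extension. In Section \ref{sec:strength}, we conclude that the two notions are equiconsistent, that both are strictly weaker than a Ramsey cardinal, and that the separation theorem of \cite{GW} holds for every greatly Erd\H{o}s cardinal. In Section \ref{sec:K}, we show that virtually Ramsey cardinals are not downward absolute to $K$. We also show that, over $K$, the cardinals that can be forced to be virtually Ramsey are precisely the greatly Erd\H{o}s cardinals.

The forcing first adds a Cohen subset to each inaccessible below $\kappa$ and then shoots $\kappa^+$ many clubs through sets of suprema of indiscernibles. The difficulty is that these sets depend on the clubs added earlier. We prove that the iteration is distributive by showing that its initial segments reflect to Cohen forcing at many $\alpha<\kappa$. This plan comes from the work of Magidor \cite{Mag} and of Harrington and Shelah \cite{HS} on stationary reflection. To carry it out we need to preserve a single set of indiscernibles at a cardinal that need not be Ramsey. The Lifting Lemma of Section \ref{sec:lift}, a local version of the preservation theorem of Gitman and Johnstone, does this.

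\section{Preliminaries}\label{sec:prelim}

In this section, we give the definitions and collect some elementary facts. Throughout, $\kappa$ is regular and uncountable, and limit ordinals are nonzero. A \emph{normal filter} on $\kappa$ is a proper filter that contains the clubs and is closed under diagonal intersections. For $A\subseteq\kappa$, let $\A_A=\la L_\kappa[A],\in,A\ra$.

\begin{definition}\label{def:good}
A set $I\subseteq\kappa$ is \emph{good for} $A$ if the following hold for every $\gamma\in I$.
\begin{itemize}
\item[(1)] $\la L_\gamma[A\cap\gamma],\in,A\cap\gamma\ra\prec\A_A$.
\item[(2)] Increasing tuples of equal length from $I\setminus\gamma$ satisfy the same formulas in $\A_A$ with parameters from $\gamma$.
\end{itemize}
For $X\subseteq\kappa$, let $t_A(X)$ be the set of limit ordinals $\alpha<\kappa$ such that some cofinal subset of $\alpha$ is contained in $X$ and is good for $A$. Let $\I_A=t_A(\kappa)$.
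\end{definition}

\begin{definition}[\cite{SW}]
The cardinal $\kappa$ is \emph{virtually Ramsey} if $\I_A$ contains a club for every $A\subseteq\kappa$.\footnote{This is the definition used in \cite{GW}. The one in \cite{SW} asks only for an $\omega_1$-club, so our forcing produces both versions.} It is \emph{greatly Erd\H{o}s} if there is a normal filter $\F$ on $\kappa$ such that $t_A(X)\in\F$ whenever $A\subseteq\kappa$ and $X\in\F$. We call such a filter \emph{closed}.
\end{definition}

We will use the following known results.

\begin{theorem}\label{th:known}\leavevmode
\begin{itemize}
\item[(1)] {\rm\cite{DJK}} The cardinal $\kappa$ is Ramsey if and only if every $A\subseteq\kappa$ has a good set of size $\kappa$.
\item[(2)] {\rm\cite[Section 6]{GW}} The cardinal $\kappa$ is Ramsey if and only if it is virtually Ramsey and weakly compact.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:code}
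Given $A$ and finitely many relations on $\kappa$, there is $A'\subseteq\kappa$ such that all of them are definable over $\A_{A'}$ without parameters. Any set that is good for $A'$ is then good for $A$.

Call $A'$ \emph{rich} if $\kappa$ is inaccessible and $L_\kappa[A']=V_\kappa$. If $\kappa$ is inaccessible, we can choose $A'$ rich, and we can make any finitely many subsets of $V_\kappa$ definable over $\A_{A'}$. A rich set gives a definable well-ordering $\lhd$ of $V_\kappa$ of type $\kappa$. If $I$ is good for a rich set and $\gamma\in I$, then the elementary substructure in Definition \ref{def:good} has domain $V_\gamma$, and this consists of the first $\gamma$ elements of $\lhd$. So $I\setminus\gamma$ is indiscernible with parameters from $V_\gamma$.
\end{remark}

The next proposition is due to Sharpe and Welch.

\begin{proposition}\label{prop:vrge}
If $\kappa$ is virtually Ramsey, then the club filter on $\kappa$ is closed, and so $\kappa$ is greatly Erd\H{o}s.
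\end{proposition}
\begin{proof}
Given $A$ and a club $C$, choose $A'$ so that both are definable over $\A_{A'}$. By elementarity, every member of a good set for $A'$ is a limit point of $C$. Hence $\I_{A'}\subseteq t_A(C)$.
\end{proof}

\begin{lemma}\label{le:mahlo}\leavevmode
\begin{itemize}
\item[(1)] An infinite good set for a rich set consists of Mahlo cardinals.
\item[(2)] If $\kappa$ is greatly Erd\H{o}s, then $\kappa$ is inaccessible, and some closed filter contains the set of Mahlo cardinals below $\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $\gamma<\gamma'$ be the first two members. By indiscernibility it is enough to consider $\gamma$, which is a strong limit cardinal because $V_\gamma\prec V_\kappa$. If $\cf\gamma=\mu<\gamma$, then $\cf\gamma'=\mu$, and the $\lhd$-least cofinal maps from $\mu$ to $\gamma$ and to $\gamma'$ take the same values. This is absurd. If $\gamma$ is regular but not Mahlo, let $c\subseteq\gamma$ and $c'\subseteq\gamma'$ be the $\lhd$-least clubs containing no regular cardinals. Then $c=c'\cap\gamma$, so $\gamma\in c'$, a contradiction.

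(2) Let $\F$ be closed. Suppose that $\mu<\kappa$ and that $a_\gamma\subseteq\mu$, for $\gamma<\kappa$, are distinct. Choose $A$ so that the relation $\nu\in a_\gamma$ is definable over $\A_A$. Since $t_A(\kappa\setminus\mu)\neq\emptyset$, two of the $a_\gamma$ are equal, a contradiction. So $\kappa$ is inaccessible.

Let $S$ be the set of Mahlo cardinals below $\kappa$. By (1) and Remark \ref{rem:code}, for every $A$ there is $A'$ with $t_{A'}(X)\subseteq t_A(X\cap S)$ for all $X$. So $S$ meets every member of $\F$, and the normal filter generated by $\F\cup\{S\}$ is closed.
\end{proof}

\begin{lemma}\label{le:down}
Suppose $\F$ is a closed filter on $\kappa$ and $N$ is a transitive model of {\rm ZFC} with $\kappa\in N$. Suppose that $t_A(X)^N\in\F$ for all $A\subseteq\kappa$ in $N$ and all $X\in\F\cap N$. Then $\kappa$ is greatly Erd\H{o}s in $N$. In particular, this is so if $V_\kappa\in N$.
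\end{lemma}
\begin{proof}
Working in $N$, start with the clubs and close by transfinite recursion under supersets, finite intersections, diagonal intersections and the operations $t_A$. By induction, every set produced is in $\F$. So $\emptyset$ is never produced, and the result is a closed filter of $N$. If $V_\kappa\in N$, then $t_A(X)^N=t_A(X)$, because the witnessing good sets lie in $V_\kappa$.
\end{proof}

In forcing arguments it is convenient to replace good sets by homogeneous sets, much as in \cite{Feng}. A \emph{coloring on} $\delta$ is a function $f:[\delta]^{<\omega}\times\delta\to2$. A set $H\subseteq\delta$ is \emph{homogeneous} for $f$ if $f(s,\nu)=f(t,\nu)$ whenever $s,t\subseteq H$ are nonempty finite sets of the same size and $\nu<\min(s\cup t)$. Let $S_f$ be the set of limit ordinals $\beta<\delta$ that have a cofinal homogeneous subset. Whether $\beta\in S_f$ depends only on the restriction of $f$ to $[\beta]^{<\omega}\times\beta$, which we call $f$ \emph{below} $\beta$.

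\begin{lemma}\label{le:color}
If $S_f$ contains a club for every coloring $f$ on $\kappa$, then $\kappa$ is virtually Ramsey.
\end{lemma}
\begin{proof}
Fix $A$, and fix a coding by ordinals of the pairs $(\varphi,\vec\nu)$, where $\varphi$ is a formula and $\vec\nu\in\kappa^{<\omega}$. Let $D$ be a club of ordinals $\gamma$ that are closed under the coding and satisfy clause (1) of Definition \ref{def:good}. Put $f(\{\gamma\},\nu)=1$ if and only if $\gamma\notin D$ and $\nu=\sup(D\cap\gamma)$. For $|s|\geq2$, put $f(s,\nu)=1$ if and only if $\nu$ codes a pair $(\varphi,\vec\nu)$ with $\A_A\models\varphi(\vec\nu,s)$.

Let $\beta\in S_f$ be a limit point of $D$, and let $H$ be homogeneous and cofinal in $\beta$, with $0\notin H$. If $\gamma\in H\setminus D$, then $\nu=\sup(D\cap\gamma)<\gamma$. So $\sup(D\cap\gamma')=\nu$ for all larger $\gamma'\in H$, which is impossible. Thus $H\subseteq D$. Homogeneity gives clause (2) of Definition \ref{def:good} for tuples of length at least two. It follows for single ordinals because $H$ has no largest element. Hence $\beta\in\I_A$.
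\end{proof}

\section{Indiscernibles in Cohen extensions}\label{sec:lift}

In this section, we show that a good set for a name yields a homogeneous set for the coloring it names, when the forcing is an Easton iteration of Cohen forcing. Fix a rich $A\subseteq\kappa$, a Mahlo cardinal $\alpha\leq\kappa$, and a cofinal $I\subseteq\alpha$ that is good for $A$.

\begin{definition}
A set $Z\subseteq V_\alpha$ is \emph{$I$-definable} if there are $n\geq1$ and a formula $\varphi$ such that, for all $s\in[I]^n$,
\[
Z\cap V_{\min s}=\{x\in V_{\min s}\mid\A_A\models\varphi(x,s)\}.
\]
\end{definition}

We may always increase $n$. If $B$ is definable over $\A_A$ without parameters, then $B\cap V_\alpha$ is $I$-definable. In particular, so is the restriction of $\lhd$ to $V_\alpha$. The next lemma is a form of the usual construction of a weakly amenable ultrafilter from good indiscernibles (see \cite{Dodd}).

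\begin{lemma}\label{le:idef}\leavevmode
\begin{itemize}
\item[(1)] If $Z_1,\ldots,Z_k$ are $I$-definable, then so is every set that is definable without parameters over $\la V_\alpha,\in,Z_1,\ldots,Z_k\ra$.
\item[(2)] Suppose that $Z_\gamma\subseteq V_\gamma$ for $\gamma<\alpha$ and that $\{(\gamma,x)\mid x\in Z_\gamma\}$ is $I$-definable. Then $Z_\gamma=Z_\delta\cap V_\gamma$ for $\gamma<\delta$ in $I$, and $\bigcup_{\gamma\in I}Z_\gamma$ is $I$-definable.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Use the same $n$ for all the $Z_i$, and let $\mathfrak B_\gamma$ be the restriction of the structure to $V_\gamma$. For each formula $\psi$ there is a formula $\psi^*$ such that, for $s\in[I]^n$ and $x\in V_{\min s}$, we have $\mathfrak B_{\min s}\models\psi(x)$ if and only if $\A_A\models\psi^*(x,s)$. By indiscernibility, the $\mathfrak B_\gamma$ for $\gamma\in I$ form an elementary chain. Its union is the whole structure, so $\psi^*$ witnesses that the set defined by $\psi$ is $I$-definable.

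(2) Let $\varphi$ and $n$ witness the hypothesis. If $\gamma\in I$, $x\in V_\gamma$, and $s\in[I]^n$ lies above $\gamma$, then $x\in Z_\gamma$ if and only if $\A_A\models\varphi((\gamma,x),s)$. This is a statement about $x$ and the increasing $(n+1)$-tuple $\{\gamma\}\cup s$. Indiscernibility gives the coherence, and the same formula defines the union.
\end{proof}

Let $\Add(\gamma)$ be ${}^{<\gamma}\gamma$, ordered by extension. Let $\p_\kappa$ be the Easton support iteration that forces with $\Add(\gamma)$ at each inaccessible $\gamma<\kappa$. We write $G_\gamma$ for the generic below stage $\gamma$, and $g_\gamma:\gamma\to\gamma$ for the function added at stage $\gamma$. We use standard facts about this iteration (see \cite{Cum}). If $\delta\leq\kappa$ is Mahlo, then $\p_\delta\subseteq V_\delta$ is $\delta$-cc and is uniformly definable over $V_\delta$. The cardinal $\delta$ remains inaccessible, and every element of $V_\delta^{V[G_\delta]}$ has a name in $V_\delta$. The stages from $\delta$ on add no sequences of length less than $\delta$.

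For Mahlo $\delta$, let $\R_\delta$ be the set of pairs $(p,\dot t)$ such that $p\in\p_\delta$ and $\dot t\in V_\delta$ is a $\p_\delta$-name forced to be in $\Add(\delta)$. This is a dense subset of $\p_\delta*\Add(\delta)$. For Mahlo $\gamma<\alpha$, the poset $\R_\gamma$ is a suborder of $\R_\alpha$, though not a complete one, and $\R_\alpha=\bigcup_{\gamma\in I}\R_\gamma$.

For Mahlo $\gamma<\alpha$, let $\T_\gamma$ be the set of $(p,\dot t)\in\R_\alpha$ such that the support of $p$ lies in $(\gamma,\alpha)$ and $\dot t$ is forced to extend $g_\gamma$. For $a\in\R_\gamma$ and $u\in\T_\gamma$, let $a\cat u\in\R_\alpha$ be the condition that uses $a$ at the stages up to and including $\gamma$, and uses $u$ afterwards. We need three facts.
\begin{itemize}
\item[(T1)] $a\cat u\leq u$, and $a\cat u\leq a$ in $\R_\alpha$.
\item[(T2)] Descending sequences in $\T_\gamma$ of length at most $\gamma$ have lower bounds in $\T_\gamma$.
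\item[(T3)] Given $u\in\T_\gamma$ and $\gamma$ many statements of the forcing language of $\R_\alpha$, there is $u'\leq u$ in $\T_\gamma$ such that each statement is decided by $a\cat u'$ for a dense set of $a\in\R_\gamma$.
\end{itemize}
The second inequality in (T1) holds because $a\cat u$ forces that $g_\gamma$ extends the last coordinate of $a$, and that the last coordinate of $u$ extends $g_\gamma$. For (T2), take names for the coordinatewise unions. For (T3), the forcing after stage $\gamma$ is ${\leq}\gamma$-closed in $V[G_{\gamma+1}]$, so it has a condition below $u$ that decides all the statements. Let $u'$ name such a condition. Since $|\R_\gamma|=\gamma$, its possible supports are covered by a single Easton support.

We present names for colorings by their decision relations. For Mahlo $\delta$, a \emph{$\delta$-code} is a set $\tau\subseteq\R_\delta\times[\delta]^{<\omega}\times\delta\times2$ such that, for every $(s,\nu)$:
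\begin{itemize}
\item[(1)] the conditions $r$ with $(r,s,\nu,i)\in\tau$ for some $i$ are dense in $\R_\delta$;
\item[(2)] if $(r,s,\nu,0)$ and $(r',s,\nu,1)$ are in $\tau$, then $r$ and $r'$ are incompatible.
\end{itemize}
A code names a coloring $f_\tau$ on $\delta$, where $f_\tau(s,\nu)=i$ if $(r,s,\nu,i)\in\tau$ for some $r$ in the generic filter. Every name for a coloring is equivalent to one of this form. A condition $r$ forces $f_\tau(s,\nu)=i$ if and only if no $r'\leq r$ has $(r',s,\nu,1-i)\in\tau$, so this relation is definable over $\la V_\delta,\in,\tau\ra$. Since $\R_\alpha=\bigcup_{\gamma\in I}\R_\gamma$, the union of an increasing sequence of $\gamma$-codes, indexed by $\gamma\in I$, is an $\alpha$-code.

\begin{lemma}[Lifting Lemma]\label{le:lift}
If $\tau$ is an $I$-definable $\alpha$-code, then $\R_\alpha$ forces that $f_\tau$ has a homogeneous set cofinal in $\alpha$.
\end{lemma}
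\begin{proof}
Let $\gamma$ range over the Mahlo cardinals below $\alpha$. These include the members of $I$, by Lemma \ref{le:mahlo}. We define $I$-definable $\alpha$-codes $\tau_n$ and $I$-definable sequences $\vec u^{\,n}=\la u^n_\gamma\ra_\gamma$ with $u^n_\gamma\in\T_\gamma$. Let $\tau_0=\tau$, and let $u^0_\gamma$ be the $\lhd$-least element of $\T_\gamma$.

Given $\tau_n$ and $\vec u^{\,n}$, let $(u^{n+1}_\gamma,\sigma^n_\gamma)$ be the $\lhd$-least pair $(u,\sigma)\in V_\alpha$ such that $u\in\T_\gamma$, $u\leq u^n_\gamma$, $\sigma$ is a $\gamma$-code, and
\begin{equation}\label{eq:derive}
(a,s,\nu,i)\in\sigma\quad\Longrightarrow\quad a\cat u\forces f_{\tau_n}(s\cup\{\gamma\},\nu)=i.
\end{equation}
To see that such a pair exists, apply (T3) to the statements $f_{\tau_n}(s\cup\{\gamma\},\nu)=0$ for $s\in[\gamma]^{<\omega}$ and $\nu<\gamma$. Then let $\sigma$ consist of all the quadruples that satisfy the right side of \eqref{eq:derive}.

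This definition is first order over $\la V_\alpha,\in,\lhd,\tau_n,\vec u^{\,n}\ra$. By Lemma \ref{le:idef}(1), both $\vec u^{\,n+1}$ and $\{(\gamma,x)\mid x\in\sigma^n_\gamma\}$ are $I$-definable. By Lemma \ref{le:idef}(2), the codes $\sigma^n_\gamma$ for $\gamma\in I$ cohere, and $\tau_{n+1}=\bigcup_{\gamma\in I}\sigma^n_\gamma$ is an $I$-definable $\alpha$-code. This completes the recursion.

Using (T2), choose $u_\gamma\in\T_\gamma$ below all the $u^n_\gamma$. Let $\Gamma\subseteq\R_\alpha$ be generic, let $f_n$ be the coloring named by $\tau_n$, and put
\[
H=\{\gamma\in I\mid u_\gamma\in\Gamma\}.
\]
Any $r\in\R_\alpha$ lies in $\R_\gamma$ for all large $\gamma\in I$, and then $r\cat u_\gamma$ extends both $r$ and $u_\gamma$. So $H$ is cofinal in $\alpha$ by density.

Suppose $\gamma\in H$, $s\in[\gamma]^{<\omega}$, $\nu<\gamma$ and $n<\omega$. Choose $(a,s,\nu,i)\in\sigma^n_\gamma$ with $a$ in the $\R_\gamma$-generic filter given by $G_\gamma$ and $g_\gamma$. Then $a\cat u_\gamma\in\Gamma$, so $f_n(s\cup\{\gamma\},\nu)=i$ by \eqref{eq:derive}. Also $a\in\Gamma$ by (T1), and $\sigma^n_\gamma\subseteq\tau_{n+1}$, so $f_{n+1}(s,\nu)=i$. Thus
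\[
f_n(s\cup\{\gamma\},\nu)=f_{n+1}(s,\nu).
\]
Applying this $n$ times, we get $f_0(\{\gamma_1,\ldots,\gamma_n\},\nu)=f_n(\emptyset,\nu)$ whenever $\gamma_1<\cdots<\gamma_n$ are in $H$ and $\nu<\gamma_1$. Hence $H$ is homogeneous for $f_0$.
\end{proof}

The case $\alpha=\kappa$ recovers a result of Gitman and Johnstone \cite{GJ}.

\begin{corollary}\label{cor:GJ}
A Ramsey cardinal $\kappa$ remains Ramsey after forcing with $\p_\kappa*\Add(\kappa)$.
\end{corollary}
\begin{proof}
Given a $\kappa$-code $\tau$, choose a rich $A$ such that $\tau$ is definable over $\A_A$, and a good set $I$ for $A$ of size $\kappa$. By the Lifting Lemma, $f_\tau$ has a homogeneous set of size $\kappa$.
\end{proof}

\section{Making a greatly Erd\H{o}s cardinal virtually Ramsey}\label{sec:force}

In this section, we prove the main theorem. Let $\kappa$ be greatly Erd\H{o}s, and let $\F$ be a closed filter that contains the set of Mahlo cardinals. In particular, $\kappa$ is Mahlo. We may assume that $2^\kappa=\kappa^+$. Indeed, the forcing $\Add(\kappa^+)$ arranges this and adds no $\kappa$-sequences, so $\F$ remains a closed filter after it.

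Let $G\subseteq\p_\kappa$ be generic and let $W=V[G]$. In $W$, we define by recursion posets $\q_\xi$ for $\xi\leq\kappa^+$, and $\q_\eta$-names $\dot f_\eta$ for colorings on $\kappa$ for $\eta<\kappa^+$. Say that $r\in\q_\eta$ \emph{certifies} $\beta<\kappa$ if $\beta$ is a limit ordinal, $r$ decides every value of $\dot f_\eta$ below $\beta$, and the resulting coloring on $\beta$ has a cofinal homogeneous set in $W$. The conditions of $\q_\xi$ are the functions $q$ such that:
\begin{itemize}
\item[(1)] $\dom q\subseteq\xi$ has size less than $\kappa$;
\item[(2)] each $q(\eta)$ is a nonempty closed bounded subset of $\kappa$;
\item[(3)] for $\eta\in\dom q$, the restriction $q\restrict\eta$ is in $\q_\eta$ and certifies every $\beta\in q(\eta)$.
\end{itemize}
We put $q'\leq q$ if $\dom q\subseteq\dom q'$ and $q'(\eta)$ end-extends $q(\eta)$ for all $\eta\in\dom q$.

Certification passes to stronger conditions. So induction on coordinates shows that
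\begin{equation}\label{eq:amalg}
\text{if }q\in\q_\xi\text{, }r\in\q_\eta\text{ and }r\leq q\restrict\eta\text{, then }r\cup q\restrict[\eta,\xi)\in\q_\xi.
\end{equation}
Hence $\q_\eta$ is a complete suborder of $\q_\xi$ for $\eta<\xi$. In the same way, two conditions that agree on their common domain are compatible. Therefore $\q=\q_{\kappa^+}$ is $\kappa^+$-cc by the $\Delta$-system lemma. Each $\q_\xi$ with $\xi<\kappa^+$ has size at most $\kappa$. By the usual bookkeeping, we choose the names so that every coloring on $\kappa$ in the extension by $\q$ is named by some $\dot f_\eta$. We let $\dot f_0$ name a constant coloring. We also fix $\p_\kappa$-names for this whole construction, so that what follows applies to every generic $G$.

Our task is to show that $\q$ adds no sequences of length less than $\kappa$, and that the closed sets it adds are unbounded. Fix $0<\theta<\kappa^+$ and an injection $e:\theta+1\to\kappa$ in $V$ with $e(0)=0$. We identify $q\in\q_\theta$ with $q\circ e^{-1}\in V_\kappa^W$. Let $\M$ be the expansion of $\la V_\kappa^W,\in\ra$ by the predicates
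\[
\{(e(\eta),q)\mid \eta\leq\theta,\ q\in\q_\eta\},\qquad
\{(e(\eta),q,s,\nu,i)\mid\eta\leq\theta,\ q\forces_{\q_\eta}\dot f_\eta(s,\nu)=i\}.
\]

In $V$, let $Y$ be the set of Mahlo $\alpha$, with $e(\theta)<\alpha<\kappa$, for which $\p_\kappa$ forces that the restriction of $\M$ to $V_\alpha^W$ is an elementary substructure and is the value of some fixed $\p_\alpha$-name. Then $Y\in\F$. To see this, choose for each tuple of names in $V_\kappa$ maximal antichains that decide the atomic formulas of $\M$ about it, and names for witnesses to the existential formulas. By the $\kappa$-cc these can all be taken in $V_\kappa$. Every Mahlo closure point of these choices above $e(\theta)$ belongs to $Y$.

For $\alpha\in Y$ and $\xi\leq\theta$, let
\[
Z_\alpha=\{\eta\leq\theta\mid e(\eta)<\alpha\},\qquad \q^\alpha_\xi=\q_\xi\cap V_\alpha^W.
\]
So $\q^\alpha_\xi$ consists of the conditions whose domain is a subset of $Z_\alpha\cap\xi$ of size less than $\alpha$ and whose values are bounded in $\alpha$. These posets belong to $V[G_\alpha]$ and satisfy \eqref{eq:amalg}.

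Let $\eta\in Z_\alpha$ and $(s,\nu)\in[\alpha]^{<\omega}\times\alpha$. By elementarity, the conditions of $\q^\alpha_\eta$ that decide $\dot f_\eta(s,\nu)$ in the sense of $\q_\eta$ are dense in $\q^\alpha_\eta$. These decisions therefore define, in $V[G_\alpha]$, a $\q^\alpha_\eta$-name $\dot f^\alpha_\eta$ for a coloring on $\alpha$. From now on, ``deciding $\dot f_\eta$'' always means deciding it in the sense of $\q_\eta$.

\begin{definition}
A cardinal $\alpha\in Y$ \emph{works at} $\eta\in Z_\alpha$ if $\p_\alpha*\dot\q^\alpha_\eta$ forces that $\dot f^\alpha_\eta$ has a homogeneous set cofinal in $\alpha$.
\end{definition}

This is a property of $\alpha$ and $\eta$ in $V$. The next two lemmas form the two halves of an induction.

\begin{lemma}\label{le:closed}
Suppose that $\alpha\in Y$, that $\xi\leq\theta$, and that $\alpha$ works at every $\eta\in Z_\alpha\cap\xi$. Then in $V[G_\alpha]$, the poset $\q^\alpha_\xi$ has a ${<}\alpha$-closed dense subset. Moreover, for $\eta\in Z_\alpha\cap\xi$ and $\beta_0<\alpha$, the conditions $q$ with $\max q(\eta)>\beta_0$ are dense in $\q^\alpha_\xi$.
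\end{lemma}
\begin{proof}
Work in $V[G_\alpha]$. For $\eta\in Z_\alpha\cap\xi$, choose a $\q^\alpha_\eta$-name for a cofinal homogeneous set for $\dot f^\alpha_\eta$, and let $\dot C_\eta$ name the set of its limit points below $\alpha$. Suppose that $\q^\alpha_\eta$ adds no sequences of length less than $\alpha$. Then $\dot C_\eta$ is forced to be a club, and the proper initial segments of the homogeneous set lie in $V[G_\alpha]\subseteq W$. So in that case:
\begin{itemize}
\item[$(*)$] if $r\in\q^\alpha_\eta$ decides $\dot f_\eta$ below $\beta$ and forces in $\q^\alpha_\eta$ that $\beta\in\dot C_\eta$, then $r$ certifies $\beta$.
\end{itemize}
For $\zeta\leq\xi$, let $D_\zeta$ be the set of $q\in\q^\alpha_\zeta$ such that, for every $\eta\in\dom q$, the condition $q\restrict\eta$ forces in $\q^\alpha_\eta$ that $\max q(\eta)\in\dot C_\eta$. We prove the following by induction on $\zeta$.
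\begin{itemize}
\item[(a)] If $\la q_i\mid i<\mu\ra$ is descending in $D_\zeta$ and $\mu<\alpha$, then $D_\zeta$ contains the function $q$ on $\bigcup_i\dom q_i$ for which $q(\eta)$ is the closure of $\bigcup_i q_i(\eta)$.
\item[(b)] $D_\zeta$ is dense in $\q^\alpha_\zeta$.
\end{itemize}
The case $\zeta=0$ is trivial. The inductive hypothesis makes $(*)$ available for all $\eta\in Z_\alpha\cap\zeta$.

For (a), note that $q\in V_\alpha^W$ because $\alpha$ is regular. Fix $\eta\in\dom q$. By induction, $q\restrict\eta\in D_\eta$, and it extends every $q_i\restrict\eta$. Let $\beta=\max q(\eta)$, which is the supremum of the ordinals $\max q_i(\eta)$. The condition $q\restrict\eta$ forces each of these ordinals into $\dot C_\eta$ and decides $\dot f_\eta$ below each of them. So it forces $\beta\in\dot C_\eta$ and decides $\dot f_\eta$ below $\beta$. By $(*)$ it certifies $\beta$. Every other point of $q(\eta)$ is already certified by some $q_i\restrict\eta$. Thus $q\in D_\zeta$.

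For (b), suppose first that $\zeta=\eta+1$. If $\eta\notin Z_\alpha$, there is nothing new to prove. Otherwise, let $q\in\q^\alpha_\zeta$ and $\beta_0<\alpha$ be given, and read $q(\eta)$ as $\emptyset$ if it is undefined. By the inductive hypothesis, there are $r\in D_\eta$ below $q\restrict\eta$ and an ordinal $\beta$ above $\beta_0$ and $q(\eta)$ such that $r$ forces $\beta\in\dot C_\eta$ and decides $\dot f_\eta$ below $\beta$. By $(*)$, the function $r\cup\{(\eta,q(\eta)\cup\{\beta\})\}$ is an extension of $q$ in $D_\zeta$. Together with \eqref{eq:amalg}, this also proves the last assertion of the lemma.

Now suppose that $\zeta$ is a limit and $q\in\q^\alpha_\zeta$. If $\dom q$ is bounded in $\zeta$, apply the inductive hypothesis. Otherwise there is an increasing continuous sequence $\la\zeta_i\mid i\leq\mu\ra$ with $\zeta_\mu=\zeta$ and $\mu<\alpha$ a limit ordinal. We build a descending sequence of conditions $r_i\in D_{\zeta_i}$ with $r_i\leq q\restrict\zeta_i$. At a successor step, extend $r_i\cup q\restrict[\zeta_i,\zeta_{i+1})$ into $D_{\zeta_{i+1}}$. At a limit step, use (a). Then $r_\mu\leq q$ lies in $D_\zeta$.
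\end{proof}

For $\xi\leq\theta$, let $X_\xi$ be the set of $\alpha\in Y$ such that $\xi\in Z_\alpha$ and $\alpha$ works at every $\eta\in Z_\alpha\cap\xi$.

\begin{lemma}\label{le:works}
For every $\xi\leq\theta$, the set $X_\xi$ is in $\F$, and so is the set of $\alpha$ that work at $\xi$.
\end{lemma}
\begin{proof}
We argue by induction on $\xi$. Every $\alpha\in Y$ works at $0$, since $\dot f_0$ is constant. Let $\xi>0$. By the inductive hypothesis and the normality of $\F$, the set $X=X_\xi$ is in $\F$.

Fix $\gamma\in X$ and work in $V[G_\gamma]$. The poset $\q^\gamma_\xi$ has size $\gamma$, and by Lemma \ref{le:closed} it has a ${<}\gamma$-closed dense subset $D$. Every condition has two incompatible extensions, since any sufficiently large limit ordinal below $\gamma$ can be appended at coordinate $0$. It is standard that there is then a dense embedding $\pi_\gamma$ into $\q^\gamma_\xi$ whose domain is the set of sequences of successor length in $\Add(\gamma)$. Namely, enumerate $D$ as $\{d_j\mid j<\gamma\}$. For $t\in{}^j\gamma$, let the conditions $\pi_\gamma(t\cat\la\nu\ra)$, for $\nu<\gamma$, enumerate a maximal antichain among the lower bounds in $D$ of the values already assigned along $t$. Choose this antichain so that each member extends $d_j$ or is incompatible with it. By closure, the values on each level form a maximal antichain of $D$, so the range is dense.

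Back in $V$, choose a $\p_\gamma$-name $\dot\pi_\gamma\subseteq V_\gamma$ for such an embedding. Let $\tau_\gamma$ be the set of $((p,\dot t),s,\nu,i)\in\R_\gamma\times[\gamma]^{<\omega}\times\gamma\times2$ such that $p$ forces that $\dot t$ has successor length and that $\dot\pi_\gamma(\dot t)$ decides $\dot f_\xi(s,\nu)$ to be $i$. Then $\tau_\gamma$ is a $\gamma$-code. Choose a rich $A$ such that the sets
\[
\{(\gamma,x)\mid\gamma\in X,\ x\in\dot\pi_\gamma\}\quad\text{and}\quad\{(\gamma,x)\mid\gamma\in X,\ x\in\tau_\gamma\}
\]
are definable over $\A_A$. Since $\F$ is closed, $X\cap t_A(X)\in\F$. We show that every $\alpha$ in this set works at $\xi$.

Let $I\subseteq X\cap\alpha$ be cofinal in $\alpha$ and good for $A$. By Lemma \ref{le:idef}(2), the names $\dot\pi_\gamma$ for $\gamma\in I$ form an increasing sequence, and $\tau=\bigcup_{\gamma\in I}\tau_\gamma$ is an $I$-definable $\alpha$-code. In $V[G_\alpha]$ we have
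\[
\Add(\alpha)=\bigcup_{\gamma\in I}\Add(\gamma)^{V[G_\gamma]}\quad\text{and}\quad\q^\alpha_\xi=\bigcup_{\gamma\in I}\q^\gamma_\xi.
\]
So $\pi=\bigcup_{\gamma\in I}\pi_\gamma$ is a dense embedding of the sequences of successor length in $\Add(\alpha)$ into $\q^\alpha_\xi$. It preserves incompatibility because any witness to compatibility in $\q^\alpha_\xi$ lies in $\q^\gamma_\xi$ for all large $\gamma\in I$.

Let $h\subseteq\q^\alpha_\xi$ be generic over $V[G_\alpha]$, and let $g$ be the $\Add(\alpha)$-generic that corresponds to it under $\pi$. Then $V[G_\alpha][h]=V[G_\alpha][g]$. Given $(s,\nu)$, there is $((p,\dot t),s,\nu,i)\in\tau$ with $(p,\dot t)\in G_\alpha*g$. The image under $\pi$ of the value of $\dot t$ belongs to $h$ and decides $\dot f_\xi(s,\nu)$ to be $i$. Hence $f_\tau$ is the value of $\dot f^\alpha_\xi$ under $h$. By the Lifting Lemma, this coloring has a cofinal homogeneous set in $V[G_\alpha][h]$. Thus $\alpha$ works at $\xi$.
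\end{proof}

\begin{lemma}\label{le:dist}
In $W$, the poset $\q_\theta$ is ${<}\kappa$-distributive. For $\eta<\theta$ and $\beta<\kappa$, the conditions $q$ with $\max q(\eta)>\beta$ are dense in $\q_\theta$.
\end{lemma}
\begin{proof}
Fix $q\in\q_\theta$ and dense open sets $E_i$ for $i<\mu$, where $\mu<\kappa$. Consider the inaccessible $\alpha>\mu$ such that $q\in V_\alpha^W$ and each $E_i\cap V_\alpha^W$ is dense in $\q_\theta\cap V_\alpha^W$. These include all the inaccessibles in some club of $W$. Since $\p_\kappa$ is $\kappa$-cc, that club contains a club of $V$. So by Lemma \ref{le:works} there is such an $\alpha$ in $X_\theta$.

By Lemma \ref{le:closed}, $\q^\alpha_\theta$ has a ${<}\alpha$-closed dense subset in $V[G_\alpha]$. It is still ${<}\alpha$-closed in $W$, which has no new sequences of length less than $\alpha$. So $q$ has an extension in $\q^\alpha_\theta$ that lies in all the $E_i$. For the second assertion, choose $\alpha\in X_\theta$ above $\beta$ and $e(\eta)$ with $q\in\q^\alpha_\theta$, and apply the last part of Lemma \ref{le:closed}.
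\end{proof}

\begin{theorem}\label{th:main}
If $\kappa$ is greatly Erd\H{o}s, then $\kappa$ is virtually Ramsey in a forcing extension. If {\rm GCH} holds, the forcing can be taken to preserve all cofinalities.
\end{theorem}
\begin{proof}
Let $H\subseteq\q$ be generic over $W$. By the $\kappa^+$-cc, every sequence of ordinals of length less than $\kappa$ in $W[H]$ is added by some $\q_\theta$ with $\theta<\kappa^+$. By Lemma \ref{le:dist} it lies in $W$. So $\kappa$ is inaccessible in $W[H]$.

Let $f\in W[H]$ be a coloring on $\kappa$, and let $\dot f_\eta$ name it. The set
\[
C=\bigcup\{q(\eta)\mid q\in H,\ \eta\in\dom q\}
\]
is unbounded in $\kappa$ by Lemma \ref{le:dist}, and it is closed because the conditions are ordered by end-extension. Each member of $C$ is certified by a condition in $H\cap\q_\eta$, so $C\subseteq S_f$. By Lemma \ref{le:color}, $\kappa$ is virtually Ramsey in $W[H]$.

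Under GCH no preliminary forcing is needed, and $\p_\kappa$ preserves cofinalities. So does $\q$, being ${<}\kappa$-distributive and $\kappa^+$-cc.
\end{proof}

\section{The strength of virtually Ramsey cardinals}\label{sec:strength}

In this section, we draw the consequences of Theorem \ref{th:main} for consistency strength. We begin with the separation theorem of Gitman and Welch, now with ``greatly Erd\H{o}s'' in place of ``strongly Ramsey''. The second half of the proof is their argument. It uses Kunen's theorem \cite{Kunen} that, for inaccessible $\kappa$, the poset $\Add(\kappa)$ is equivalent to a two-step iteration that first adds a $\kappa$-Souslin tree and then forces with that tree.

\begin{theorem}\label{th:sep}
If $\kappa$ is greatly Erd\H{o}s, then there is a forcing extension in which $\kappa$ is virtually Ramsey and not weakly compact.
\end{theorem}
\begin{proof}
Let $V_1$ be the extension given by Theorem \ref{th:main}. If $\kappa$ is not weakly compact in $V_1$, we are done. Otherwise it is Ramsey there, by Theorem \ref{th:known}. Force over $V_1$ with $\p_\kappa*\Add(\kappa)$, as defined in $V_1$, and write the extension as $V_1[G][T][b]$, where $T$ is the Souslin tree and $b$ is a generic branch. By Corollary \ref{cor:GJ}, $\kappa$ is Ramsey in $V_1[G][T][b]$, and hence virtually Ramsey.

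Forcing with $T$ adds no bounded subsets of $\kappa$, so it does not change $\I_A$ for $A\in V_1[G][T]$. It is $\kappa$-cc, so every club it adds contains an old club. Thus $\kappa$ is virtually Ramsey in $V_1[G][T]$, where the tree $T$ shows that it is not weakly compact.
\end{proof}

With Proposition \ref{prop:vrge}, this shows that the hypothesis cannot be weakened.

\begin{corollary}\label{cor:equi}
The following are equiconsistent over {\rm ZFC}.
\begin{itemize}
\item[(1)] There is a greatly Erd\H{o}s cardinal.
\item[(2)] There is a virtually Ramsey cardinal.
\item[(3)] There is a virtually Ramsey cardinal that is not weakly compact.
\end{itemize}
\end{corollary}

Next, we answer the second question of Gitman and Welch.

\begin{theorem}\label{th:weaker}
If there is a Ramsey cardinal, then there is a countable transitive model of {\rm ZFC} with a virtually Ramsey cardinal. So virtually Ramsey cardinals are strictly weaker in consistency strength than Ramsey cardinals.
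\end{theorem}
\begin{proof}
Let $\kappa$ be Ramsey. By Theorem \ref{th:known} and Proposition \ref{prop:vrge}, it is weakly compact and greatly Erd\H{o}s. Take an elementary embedding $j:M\to N$ with critical point $\kappa$ between transitive models of ${\rm ZFC}^-$, with $V_\kappa\in M$. Then $j(V_\kappa)$ is a transitive model of ZFC that has $V_\kappa$ as an element. By Lemma \ref{le:down}, $\kappa$ is greatly Erd\H{o}s in $j(V_\kappa)$. By elementarity, $V_\kappa$ has a greatly Erd\H{o}s cardinal. Now collapse a countable elementary submodel of $V_\kappa$, and force over it using Theorem \ref{th:main}.
\end{proof}

Sharpe and Welch \cite{SW} proved the Intermediate Chang's Conjecture consistent relative to a virtually Ramsey cardinal. So we also obtain the following.

\begin{corollary}
The Intermediate Chang's Conjecture is consistent relative to a greatly Erd\H{o}s cardinal.
\end{corollary}

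\section{Virtually Ramsey cardinals and the core model $K$}\label{sec:K}

In this section, we determine how much of a virtually Ramsey cardinal survives in $K$. We take $K=L[D]$ to be the Dodd--Jensen core model, and write $K_\gamma=L_\gamma[D]$. Nothing is lost by this choice. By Theorem \ref{th:weaker} and the second incompleteness theorem, the models below may be taken to have no inner model with a Ramsey cardinal. In that situation $K$ is also the core model used in \cite{GW}.

We need the following standard facts (see \cite{Dodd} and \cite{DJK}).
\begin{itemize}
\item[(K1)] $K$ is an inner model of ZFC and is unchanged by set forcing.
\item[(K2)] If $\kappa$ is inaccessible, then $K_\kappa=V_\kappa^K$ has a well-ordering definable over it. Moreover, $K_\kappa\subseteq K^N$ for every inner model $N$ of ZFC with $K_\kappa\in N$. (Each element of $K_\kappa$ lies in $L$ or in a mouse belonging to $K_\kappa$, and being a mouse is absolute.)
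\item[(K3)] (Jensen's Indiscernibles Lemma) Let $\kappa$ be inaccessible, and let $\mathfrak K$ be an expansion of $\la K_\kappa,\in,D\cap K_\kappa\ra$ by finitely many predicates from $K$. A good set of indiscernibles for $\mathfrak K$ whose order type has uncountable cofinality is contained in a good set of indiscernibles for $\mathfrak K$ that belongs to $K$.
\end{itemize}
In (K3), goodness is as in Definition \ref{def:good}, with the restrictions of $\mathfrak K$ to the sets $K_\gamma$ in clause (1). The next proposition is a routine application of (K3); compare \cite{SW}.

\begin{proposition}\label{prop:geK}
If $\kappa$ is greatly Erd\H{o}s, then $\kappa$ is greatly Erd\H{o}s in $K$.
\end{proposition}
\begin{proof}
Let $\F$ be a closed filter that contains the set of Mahlo cardinals. Fix $A\subseteq\kappa$ in $K$ and $X\in\F\cap K$. Choose a rich $A'$ such that $\mathfrak K=\la K_\kappa,\in,D\cap K_\kappa,A,X\ra$ is definable over $\A_{A'}$. Suppose that $\alpha\in t_{A'}(X)$ is Mahlo, and let $I$ be a witness. Then $I$ has order type $\alpha$ and is good for $\mathfrak K$. By (K3), there is a good $I'\supseteq I$ in $K$. It is good for $A$, and $I'\subseteq X$ by indiscernibility. So $I'\cap\alpha$ witnesses that $\alpha\in t_A(X)^K$. Thus $t_A(X)^K\in\F$, and Lemma \ref{le:down} applies.
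\end{proof}

\begin{corollary}
If $V=K$, then a cardinal is virtually Ramsey in some set forcing extension if and only if it is greatly Erd\H{o}s.
\end{corollary}
\begin{proof}
Combine Theorem \ref{th:main} with Propositions \ref{prop:vrge} and \ref{prop:geK} and (K1).
\end{proof}

To refute downward absoluteness, we need a model in which a greatly Erd\H{o}s cardinal is not virtually Ramsey. The next lemma provides one.

\begin{lemma}\label{le:LA}
If $V=L[A]$ for some $A\subseteq\kappa$, then $\kappa$ is not virtually Ramsey.
\end{lemma}
\begin{proof}
Suppose it is. Then $\kappa$ is inaccessible, and we may assume that $A$ is rich. Let $C\subseteq\I_A$ be a club, and note that $C\in L_{\kappa^+}[A]$. For $\nu<\kappa$, let $X_\nu$ be the definable hull of $\nu\cup\{\kappa,C\}$ in $\la L_{\kappa^+}[A],\in,A\ra$. Let $\la\alpha_i\mid i\leq\omega_1\ra$ enumerate the first $\omega_1+1$ ordinals $\nu>\omega_1$ with $X_\nu\cap\kappa=\nu$. Put $\alpha=\alpha_{\omega_1}$ and $a=A\cap\alpha$. Then $\alpha\in C$ and $\cf\alpha=\omega_1$.

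By condensation, $X_\alpha$ collapses to a structure $\la L_\beta[a],\in,a\ra$. The sequence $\la\alpha_i\mid i<\omega_1\ra$ can be computed by taking hulls in that structure, so it belongs to $L[a]$. Hence $\alpha$ is singular in $L[a]$. We obtain a contradiction by showing that it is regular there.

Let $I$ be good for $A$ and cofinal in $\alpha$. Form the Ehrenfeucht--Mostowski model $\mathfrak B$ generated, under the definable Skolem functions, by constants for the ordinals $\nu<\alpha$ and by indiscernibles $\la c_i\mid i<\alpha^+\ra$. A formula $\varphi(\vec\nu,\vec c\,)$ holds in $\mathfrak B$ if $\A_A\models\varphi(\vec\nu,s)$ for the increasing tuples $s$ from $I$ that lie above $\vec\nu$. Any countable subset of $\mathfrak B$ is generated by countably many $c_i$ together with ordinals below some $\gamma\in I$. Since $I\setminus\gamma$ is uncountable, the submodel so generated embeds into $\A_A$. Therefore $\mathfrak B$ is well-founded, and we identify it with $\la L_\rho[B],\in,B\ra$, where $\rho\geq\alpha^+$.

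Suppose that a Skolem term $F(\vec\nu,c_0,\vec c\,)$ denotes an ordinal below $c_0$. Then $F(\vec\nu,s)<\min s$ for the tuples $s$ from $I$ above $\vec\nu$. By goodness, $F(\vec\nu,s)$ has the same value $\nu'<\alpha$ for all these $s$, so the term denotes $\nu'$. It follows that $c_0=\alpha$ and $B\cap\alpha=a$. The members of $I$ are regular by Lemma \ref{le:mahlo}, so $\alpha$ is regular in $L_\rho[B]$. This model contains $L_\rho[a]$, and hence every subset of $\alpha$ in $L[a]$. Thus $\alpha$ is regular in $L[a]$.
\end{proof}

We can now answer the third question of Gitman and Welch, again from the optimal hypothesis.

\begin{theorem}
If $\kappa$ is greatly Erd\H{o}s, then there is a forcing extension of an inner model in which $\kappa$ is virtually Ramsey but is not virtually Ramsey in $K$.
\end{theorem}
\begin{proof}
Let $N=L(K_\kappa)$. By (K2), $N$ satisfies ZFC, and $N=L[A]$ for any $A\subseteq\kappa$ in $N$ that codes $K_\kappa$. Also by (K2), $K_\kappa\subseteq K^N\subseteq N\subseteq K$. So $K_\kappa$ is a rank initial segment of $K^N$, and hence $K^N=N$.

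By Proposition \ref{prop:geK}, $\kappa$ is greatly Erd\H{o}s in $K$. By Lemma \ref{le:down}, applied in $K$, it is greatly Erd\H{o}s in $N$. Theorem \ref{th:main} gives a forcing extension of $N$ in which $\kappa$ is virtually Ramsey. By (K1) the core model of this extension is $N$, and by Lemma \ref{le:LA}, $\kappa$ is not virtually Ramsey in $N$.
\end{proof}

We close with two questions that our arguments do not settle. We expect that a fine-structural version of Lemma \ref{le:LA} answers the first one positively.

\begin{question}
If $V=K$, is every virtually Ramsey cardinal Ramsey?
\end{question}

\begin{question}
Is there always a class forcing extension in which all the greatly Erd\H{o}s cardinals of the ground model are simultaneously virtually Ramsey?
\end{question}

\end{document}
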